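# Stretching the hypercube over its random subgraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q^d_p$ be the random subgraph of the $d$-dimensional hypercube $Q^d$ in which every edge is present independently with probability $p$. Angel and Benjamini proved that for $p=d^{-\alpha}$, the least distortion of a map from $Q^d$ to $Q^d_p$ is bounded when $\alpha<1/2$ and is at least some power of $d$ when $\alpha>1/2$. We determine its order for every $p$. With high probability it is $\Theta(\min\{d,k\})$, where $k$ is the least positive integer with $(kdp^2)^k\ge d$. In particular, it is $\Theta(d^{2\alpha-1})$ for $1/2<\alpha\le 1$, and $\Theta(\log d/\log\log d)$ at the critical point $\alpha=1/2$.

We also show that for $1/2<\alpha<1$, an algorithm that may probe arbitrary edges needs $\exp(\Theta(d^{2\alpha-1}\log d))$ probes to find a path between two given vertices. This answers a question of Angel, Benjamini, Ofek and Wieder.

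## 1 Introduction

### 1.1 Background and main results

We view the vertices of the *hypercube* $Q^d$ as the subsets of $[d]$ and write $x+y$ for the symmetric difference. Thus $|x+y|$ is the Hamming distance, and $x,y$ are adjacent when $|x+y|=1$. Declare each edge *open* with probability $p$, independently. The open edges form the *random subgraph* $Q^d_p$.

The large-scale structure of $Q^d_p$ is well understood. For $p=c/d$ with a constant $c>1$, Ajtai, Komlós and Szemerédi [1] and Bollobás, Kohayakawa and Łuczak [6] showed that **whp** (with probability tending to one as $d\to\infty$) there is a unique giant component. Erde, Kang and Krivelevich [7] bounded its diameter by a polynomial in $d$. Recently Anastos, Diskin, Lichev and Zhukovskii [3] proved that the diameter is $\Theta(d)$.

A finer question is whether $Q^d_p$ retains the metric of $Q^d$ at all scales. For constant $p$, such questions go back to the work of Håstad, Leighton and Newman [10] on faulty networks. Let $G$ be a spanning subgraph of $Q^d$, with graph distance $d_G$. Following Angel and Benjamini [4], for a map $f\colon V(Q^d)\to V(G)$ let

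$$D_+(f)=\max\Big\{1,\ \max_{x\ne y}\frac{d_G(f(x),f(y))}{|x+y|}\Big\},\qquad D_-(f)=\min_{x\ne y}\frac{\max\{1,d_G(f(x),f(y))\}}{|x+y|}.$$

The *distortion* $D(G)$ is the minimum of $D_+(f)/D_-(f)$ over all maps with $D_+(f)<\infty$. The map need not be injective, and a constant map gives $D(G)\le d$.

Angel and Benjamini found a phase transition at $p=d^{-1/2}$. For $p=d^{-\alpha}$ with $\alpha$ fixed, **whp** $D(Q^d_p)$ is bounded if $\alpha<1/2$, and is at least $d^{\beta}$ for some $\beta=\beta(\alpha)>0$ if $\alpha>1/2$. This leaves open the true exponent for $\alpha>1/2$, as well as the behaviour at the transition. To our knowledge neither has been determined since.

Our main result settles both. Define

$$k=k(d,p)=\min\{j\in\mathbb N:\ (jdp^2)^j\ge d\}.$$

**Theorem 1.** *Let $p=p(d)\in(0,1]$. Then **whp***

$$D(Q^d_p)=\Theta(\min\{d,k\}),$$

*with absolute implied constants. More precisely, there is an absolute constant $\delta>0$ for which the following hold.*

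*(a) **Whp** every map $f$ with $D_+(f)\le\delta\min\{d,k\}$ is constant on some set of at least $2^{d/2}$ vertices.*

*(b) If $p\ge 10^4/d$, then **whp** there is a map $f$ with $D_+(f)\le 900k$ and $|f(x)+x|\le2$ for all $x$.*

For $p=d^{-\alpha}$ this gives

$$D(Q^d_p)=\begin{cases}\Theta\big(1/(1-2\alpha)\big), & 0\le\alpha<1/2,\\ \Theta(\log d/\log\log d), & \alpha=1/2,\\ \Theta(d^{2\alpha-1}), & 1/2<\alpha\le1.\end{cases}$$

The same scale governs the cost of finding paths. A *routing algorithm* is given two vertices $u\neq v$. It probes edges one at a time, adaptively and possibly at random, and learns whether they are open. It *succeeds* if the open edges it has probed contain a $u$–$v$ path.

Angel, Benjamini, Ofek and Wieder [5] studied *local* algorithms, which only probe edges touching a vertex already reached from $u$. They showed that polynomially many probes suffice for $\alpha<1/2$, whereas for $\alpha>1/2$ the number needed is exponential in a power of $d$. They asked for an exponential lower bound, for $1/d<p<1/\sqrt d$, against *oracle* algorithms, which may probe anywhere. We prove such a bound, with the right order in the exponent.

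**Theorem 2.** *There are absolute constants $c,C>0$ such that the following hold for $1/d\le p\le d^{-1/2}/\log d$ and any two vertices $u\ne v$.*

*(a) Every routing algorithm making at most $(e\,dp)^{c/(dp^2)}$ probes succeeds with probability $o(1)$.*

*(b) If $dp\to\infty$, then some routing algorithm making at most $(dp)^{C/(dp^2)}$ probes succeeds **whp**.*

Thus oracle routing takes $2^{\Omega(d)}$ probes when $p=\Theta(1/d)$. By part (b), once $dp\to\infty$ the exponent can no longer be linear in $d$.

We have not tried to optimise constants, and our bounds do not identify the leading one.

**Question 1.1.** Let $p=d^{-\alpha}$ with $1/2<\alpha<1$. Does $dp^2\cdot D(Q^d_p)$ converge in probability?

Section 1.2 sketches the proofs, and Section 2 contains notation and auxiliary lemmas. Theorem 1(a) is proved in Section 3, Theorem 1(b) in Section 4, and Theorem 2 in Section 5.

### 1.2 Proof outline

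Theorem 1(b) rests on the method that Anastos, Diskin, Elboim and Krivelevich [2] introduced for increasing paths, which was also used in [3]. A second-moment argument first shows that a single attempt at a connection has a reasonable chance of success. One then grows trees from the two endpoints and uses their leaves to make polynomially many independent attempts in disjoint subcubes.

Here the endpoints are close to each other, and the connection must have length $O(k)$. An attempt climbs from two leaves, inside two parallel subcubes, to the same set of $\Theta(k)$ new coordinates, and crosses over at the top. We show that it succeeds with constant probability. With $d^2$ disjoint attempts, the failure probability beats a union bound over the whole cube. As in [4], we then send every vertex to a nearby well-connected vertex.

For Theorem 1(a), the starting point is the scarcity of short cycles, which also underlies the lower bound in [4]. We group the open edges into *clusters* of overlapping short cycles and show, by a first-moment argument, that every cluster has small diameter. A map with small $D_+$ sends each square of $Q^d$ to a short closed walk. It therefore lifts to a tree built from the clusters, and a centroid of this tree attracts a $1/(d+1)$ fraction of the cube. This last step is a discrete form of a familiar argument about widths of simply connected spaces (see, for example, [8]).

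For Theorem 2(a), we split the discovered path recursively at its earliest probed edge. Each resulting subpath was entirely unprobed at a time when both its ends had already been seen. A first-moment bound shows that one of these subpaths was very unlikely to be open.

## 2 Preliminaries

The *direction* of an edge is the coordinate in which its ends differ. For $A\subseteq[d]$, let $Q(A)$ be the subcube formed by the subsets of $A$. Then $x+Q(A)$ is the subcube through $x$ with directions in $A$. The length of a walk $P$ is denoted by $|P|$. Logarithms are natural unless a base is shown, and $d$ is assumed to be large.

The definition of $k$ gives

$$\frac1{dp^2}<k\le\Big\lceil\max\Big\{\frac e{dp^2},\ \log d\Big\}\Big\rceil. \tag{1}$$

We use three standard facts.

- A binomial random variable with mean $\mu$ is less than $\mu/2$ with probability at most $e^{-\mu/8}$ (see [11]).
- Every set $S$ of at most $2^{d-1}$ vertices of $Q^d$ has at least $|S|$ boundary edges [9].
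- A Hamming ball of radius $d/30$ has at most $(30e)^{d/30}\le2^{d/4}$ vertices.

Let $W_m(z)$ be the number of walks of length $m$ in $Q^d$ from $x$ to $x+z$. It does not depend on $x$, and it vanishes unless $m=|z|+2j$ for an integer $j\ge0$.

**Lemma 2.1.** *If $m=|z|+2j$, then*

$$W_m(z)\le\frac{m!\,d^j}{2^jj!}. \tag{2}$$

*If also $z\neq\varnothing$ and $m\le d$, then*

$$p^mW_m(z)\le mp\,(mdp^2)^{(m-1)/2}. \tag{3}$$

*Proof.* The walk uses the directions in $z$ an odd number of times and all others an even number of times. So it can be described by choosing one step for each direction in $z$, pairing up the other $2j$ steps, and giving each pair a direction. The number of descriptions is $\frac{m!}{(2j)!}\cdot\frac{(2j)!}{2^jj!}\cdot d^j$, which proves (2).

This number is at most $m^{|z|}(md)^j$. When $|z|\ge1$ and $m\le d$, the latter is at most $m(md)^{(m-1)/2}$, which proves (3). ∎

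### 2.1 Growing a tree with many leaves

Throughout this subsection, suppose that

$$10^4/d\le p\le d^{-1/4}. \tag{4}$$

Fix disjoint *blocks* $A_0,\dots,A_8\subseteq[d]$, each of size $b=\lfloor d/9\rfloor\ge d/10$. Set

$$\Delta=\lfloor dp/40\rfloor,\qquad h=\Big\lceil\frac{2\log d}{\log(\Delta/2)}\Big\rceil .$$

By (1), one of the following holds:

$$dp\ge d^{1/4}\text{ and }h\le9,\qquad\text{or}\qquad k>\sqrt d\text{ and }h=O(\log d). \tag{5}$$

In both cases $h\le9k$.

Given a block $A$, call a vertex $x$ *$A$-rich* if there are at least $d^2$ sets $S\subseteq A$ of size $h$ such that $x+Q(A)$ contains an open path of length $h$ from $x$ to $x+S$. The next proof uses a variant of the Tree Construction algorithm of [2].

**Lemma 2.2.** *A given vertex is $A$-rich with probability at least $1-4e^{-dp/320}$.*

*Proof.* We grow $h$ generations of a tree rooted at $x$. Each node carries a list of directions, and the list of the root is $A$. A node probes its edges in all the directions on its list. If fewer than $\Delta$ are open, the node is *barren* and has no children. Otherwise it selects $\Delta$ open edges, and their other ends become its children. Each child inherits the list with all $\Delta$ selected directions removed.

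No direction repeats along a branch, so generation $i$ lies at Hamming distance $i$ from $x$. Two nodes of the same generation are distinct vertices: their branches separate along two directions, and each branch never uses the direction of the other. An edge is probed only from its end nearer to $x$, so no edge is probed twice.

Every list has size at least $b-h\Delta\ge d/20$. Hence, given the earlier generations, the nodes of a generation are barren independently, each with probability at most $\varepsilon=e^{-dp/160}$. In a generation of size $s$, at least half the nodes are barren with probability at most $(2\sqrt\varepsilon)^s$. Until this happens, the sizes grow by a factor of at least $\Delta/2\ge2$ at each step. So it ever happens with probability at most $\sum_{s\ge1}(2\sqrt\varepsilon)^s\le4\sqrt\varepsilon$. If it never happens, generation $h$ has at least $(\Delta/2)^h\ge d^2$ nodes. ∎

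## 3 Proof of Theorem 1(a)

Let $\delta=e^{-210}$, $a=\lfloor\delta\min\{d,k\}\rfloor$ and $L=4a$. Since $D_+\ge1$, there is nothing to prove if $a=0$. So we assume that $a\ge1$, and hence $k\ge1/\delta$.

We begin by bounding the total weight of the short paths between two vertices. Let

$$w=\sum_{m=1}^Le^{102m}\max_{z\ne\varnothing}p^mW_m(z).$$

**Lemma 3.1.** $Lw\le1/4$.

*Proof.* Put $\theta=(k-1)dp^2$. By the minimality of $k$ we have $\theta<d^{1/(k-1)}$. For $m\le L\le8\delta(k-1)$ we have $mdp^2\le8\delta\theta$. Since $8\delta e^{204}\le1/8$, inequality (3) gives

$$w\le e^{102}p\sum_{m=1}^Lm\,(\theta/8)^{(m-1)/2}.$$

Suppose first that $k-1\ge\log_2d$. Then $\theta\le2$, so $w\le4e^{102}p$. Moreover,

$$Lp\le4\delta p\sqrt{dk}\le4\delta\sqrt{2\theta}\le8\delta.$$

Thus $Lw\le32e^{102}\delta\le1/4$.

Now suppose that $k-1<\log_2d$. For $m\le L$ we have $\theta^{(m-1)/2}\le d^{L/(2(k-1))}\le d^{4\delta}$. Also $dp^2\le\theta\le d^{1/2}$, so $p\le d^{-1/4}$. Thus $Lw\le4e^{102}d^{4\delta-1/4}\log_2d=o(1)$. ∎

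Let $G$ be a spanning subgraph of $Q^d$. A cycle is *short* if its length is at most $L$. Call two edges of $G$ equivalent if they are equal, or if they lie in the first and last members of a sequence of short cycles of $G$ in which consecutive cycles share an edge. The equivalence classes are the *clusters* of $G$. Note that the edges of a short cycle all belong to one cluster.

**Lemma 3.2.** ***Whp** the vertices of each cluster of $Q^d_p$ lie in a Hamming ball of radius $d/100+1$.*

*Proof.* Call a sequence $(F_0,\dots,F_t)$ of pairwise disjoint edge sets of $Q^d$ *admissible* if:

- $F_0$ is a single edge, and $1\le|F_i|\le L$ for all $i$;
- for $i<t$, the set $F_{i+1}$ is a union of edge-disjoint paths, each having two distinct ends in $V(F_i)$.

The *size* of the sequence is $T=|F_1|+\dots+|F_t|$.

Let $g\ne g'$ be edges in the same cluster. Take a shortest sequence of short open cycles $C_1,\dots,C_t$, viewed as edge sets, with $g\in C_1$, $g'\in C_t$ and consecutive cycles sharing an edge. Put $C_0=F_0=\{g\}$ and $F_i=C_i\setminus C_{i-1}$ for $i\ge1$.

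By minimality, the cycles are distinct and $C_i\cap C_j=\varnothing$ whenever $j\ge i+2$. Hence the sets $F_i$ are non-empty and pairwise disjoint, and $C_{i+1}\cap C_i\subseteq F_i$. The set $F_{i+1}$ is obtained from the cycle $C_{i+1}$ by deleting the non-empty set $C_{i+1}\cap C_i$. It therefore consists of paths whose ends are distinct and lie in $V(F_i)$. So the sequence is admissible.

The union of the $F_i$ is a connected graph with $T+1$ edges that contains $g$ and $g'$. It thus suffices to show that **whp** no admissible sequence of size at least $d/100$ is open.

Fix $F_i$ and let $n=|F_i|\le L$. The sum of $(e^{102}p)^{|P|}$ over the paths $P$ of length at most $L$ with distinct ends in $V(F_i)$ is at most $(2n)^2w$. By Lemma 3.1 this is at most $n$. Summing over non-empty sets of such paths, we obtain

$$\sum_{F_{i+1}}(e^{102}p)^{|F_{i+1}|}\le e^n-1\le\tfrac12e^{2n}. \tag{6}$$

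Let $Z_t$ be the sum of $(e^{100}p)^Te^{2|F_t|}$ over all admissible sequences $(F_0,\dots,F_t)$. Then $Z_0=e^2d2^{d-1}$, and (6) gives $Z_{t+1}\le Z_t/2$. A sequence of size $T$ is open with probability at most $p^T$. So the expected number of open admissible sequences of size at least $d/100$ is at most

$$e^{-d}\sum_{t\ge0}Z_t\le e^{2-d}d2^d=o(1).\qquad∎$$

The next lemma is deterministic.

**Lemma 3.3.** *Suppose that $d_G(f(x),f(y))\le a$ for every edge $xy$ of $Q^d$. Then there is a set $Y$, which is either a single vertex or the vertex set of a cluster, such that $d_G(f(x),Y)\le a$ for at least $2^d/(d+1)$ vertices $x$.*

*Proof.* Let $\Gamma$ be the bipartite incidence graph between the vertices and the clusters of $G$. A walk $v_0v_1\dots v_m$ in $G$ has a *trace* $v_0K_1v_1\dots K_mv_m$ in $\Gamma$, where $K_i$ is the cluster of the edge $v_{i-1}v_i$. A closed walk in $\Gamma$ is *contractible* if repeated deletion of backtracking steps makes it trivial.

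We claim that every closed walk of length at most $L$ in $G$ has a contractible trace. If the walk is a cycle, or a single edge traversed back and forth, then its edges lie in one cluster. Its trace then stays within a star of $\Gamma$, and so is contractible. Any other non-trivial closed walk contains a shorter non-trivial closed subwalk. The claim follows by induction, applied to this subwalk and to what remains after removing it.

For each edge $xy$ of $Q^d$, fix a walk of length at most $a$ in $G$ from $f(x)$ to $f(y)$, and use its reverse for $yx$. By concatenating and taking traces, every walk in $Q^d$ acquires an image in $\Gamma$. By the claim, the image of a $4$-cycle is contractible.

Every closed walk in $Q^d$ can be made trivial by swapping consecutive steps in different directions and deleting backtracking steps. A swap moves the walk across a $4$-cycle. Hence every closed walk in $Q^d$ has a contractible image.

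Consequently $f$ lifts to the universal covering tree $\mathcal T$ of the relevant component of $\Gamma$. That is, there is a map $\tilde f\colon V(Q^d)\to V(\mathcal T)$ projecting to $f$, such that the image of each edge $xy$ lifts to a walk from $\tilde f(x)$ to $\tilde f(y)$.

Give each node of $\mathcal T$ a weight equal to its number of preimages under $\tilde f$. There is a node $\omega$ such that every component of $\mathcal T-\omega$ has weight at most $2^{d-1}$. Let $X$ be the set of ends of those edges of $Q^d$ whose lifted walk visits $\omega$.

Each component $S$ of $Q^d-X$ is mapped into a single component of $\mathcal T-\omega$, so $|S|\le2^{d-1}$. It therefore sends at least $|S|$ edges to $X$. Summing over the components gives $2^d-|X|\le d|X|$.

Finally, $\omega$ projects to a vertex or to a cluster of $G$. Let $Y$ be the corresponding vertex set. For each $x\in X$, one of the chosen walks from $f(x)$ meets $Y$, so $d_G(f(x),Y)\le a$. ∎

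*Proof of Theorem 1(a).* Assume that the conclusion of Lemma 3.2 holds, and let $D_+(f)\le\delta\min\{d,k\}$. By Lemma 3.3, at least $2^d/(d+1)$ vertices are mapped into a Hamming ball of radius $d/100+1+a\le d/30$. This ball has at most $2^{d/4}$ vertices. One of them thus has at least $2^{3d/4}/(d+1)\ge2^{d/2}$ preimages. ∎

## 4 Proof of Theorem 1(b)

We assume (4) until the final step, and keep the notation of Section 2.1. Let $\ell=200k$. By (1) and (4),

$$\ell p\le1/10,\qquad \ell\le b/2,\qquad b\ell p^2\ge20kdp^2\ge20. \tag{7}$$

We first analyse a single attempt.

**Lemma 4.1.** *Let $B$ be a block. Let $P$ be a path in $Q^d$ from $y$ to $y'$ that uses no direction in $B$ and has length $H$, where $1\le H\le2h+5$. With probability at least $1/28$, there is an open $y$–$y'$ path of length $2\ell+H$ that lies in $V(P)+Q(B)$ and has no edge with both ends in $V(P)$.*

*Proof.* Consider triples $(S,\pi,\pi')$, where $S\subseteq B$ has size $\ell$, and $\pi,\pi'$ are increasing paths from $\varnothing$ to $S$. Call the triple *open* if the three paths $y+\pi$, $P+S$ and $y'+\pi'$ are open. Together they then form a path of the required kind. Let $X$ be the number of open triples.

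By (7) and the definition of $k$,

$$\mathbb E X=\binom b\ell(\ell!)^2p^{2\ell+H}\ge\Big(\frac{b\ell p^2}{2e}\Big)^\ell d^{-H}\ge(2kdp^2)^{200k}d^{-H}\ge2^\ell d^{200-H}.$$

In both cases of (5), this is at least $1$.

For the second moment we need an estimate on detours. Fix an increasing path $\sigma$ from $\varnothing$ to a set $J$ with $|J|\le\ell$. Any increasing path $\tau$ with the same ends is obtained from $\sigma$ by making detours, which have lengths at least $2$ and start at distinct levels. At most $i!$ detours of length $i$ start at a given level. Since $i!\le2\ell^{i-2}$ for $2\le i\le\ell$, we get

$$\sum_\tau p^{|E(\tau)\setminus E(\sigma)|}\le\Big(1+\sum_{i=2}^\ell i!\,p^i\Big)^\ell\le(1+3p^2)^\ell\le2. \tag{8}$$

Condition on a given triple $(S,\pi,\pi')$ being open. We bound the conditional expected number of open triples $(T,\tau,\tau')$. By (8), those with $T=S$ contribute at most $4$.

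Now let $T\ne S$, so that $P+T$ and $P+S$ are disjoint. Let $J$ be the last common vertex of $\tau$ and $\pi$, and let $J'$ be the last common vertex of $\tau'$ and $\pi'$. Their sizes $j$ and $j'$ determine them. Fix $j,j'$ and put $m=\max\{j,j'\}$.

- By (8), the initial segments of $\tau$ and $\tau'$ up to $J$ and $J'$ contribute a factor of at most $4$.
- Since $T\supseteq J\cup J'$, there are at most $\binom b\ell(\ell/b)^m$ choices for $T$.
- There are at most $(\ell-j)!\,(\ell-j')!$ ways to complete $\tau$ and $\tau'$. None of the remaining $2\ell-j-j'+H$ edges has been conditioned on.

Use $(\ell-j)!\le\ell!\,(e/\ell)^j$ and (7). The contribution of the pair $(j,j')$ is at most

$$4\,\mathbb EX\cdot\Big(\frac\ell b\Big)^m\Big(\frac e{\ell p}\Big)^{j+j'}\le4\,\mathbb EX\cdot\Big(\frac{e^2}{b\ell p^2}\Big)^m\le4\,\mathbb EX\cdot2^{-m}.$$

There are $2m+1$ pairs with maximum $m$, and $\sum_{m\ge0}(2m+1)2^{-m}=6$. Hence

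$$\mathbb E[X^2]\le\mathbb EX\,(4+24\,\mathbb EX)\le28(\mathbb EX)^2.$$

The lemma follows, since $\mathbb P(X>0)\ge(\mathbb EX)^2/\mathbb E[X^2]$. ∎

Call a vertex *good* if it is $A_i$-rich for every $i\in\{1,\dots,8\}$. By Lemma 2.2,

$$\mathbb P(x\text{ is good})\ge1-32e^{-dp/320}\ge1/2. \tag{9}$$

We now use the leaves of the trees to make many independent attempts.

**Lemma 4.2.** ***Whp** every two good vertices $u,v$ with $1\le|u+v|\le5$ are at distance at most $441k$ in $Q^d_p$.*

*Proof.* Fix $u,v$ with $1\le|u+v|\le5$. At least three of the blocks $A_1,\dots,A_8$ are disjoint from $u+v$. Fix three such blocks $A,A',B$.

Expose the edges of the subcube $u+Q([d]\setminus B)$, which contains $v$. This determines whether $u$ is $A$-rich and whether $v$ is $A'$-rich. If either fails, then $u$ and $v$ are not both good. Otherwise, choose distinct sets $S_1,\dots,S_{d^2}\subseteq A$ witnessing the first property, and distinct sets $S'_1,\dots,S'_{d^2}\subseteq A'$ witnessing the second.

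Let $P_i$ be a path in $Q^d$ that starts at $u+S_i$ and flips first the coordinates of $S'_i$, then those of $u+v$, and finally those of $S_i$. It ends at $v+S'_i$ and has length $2h+|u+v|$.

The paths $P_i$ are pairwise vertex-disjoint. Indeed, write a vertex of $P_i$ as $u+R+R'+Z$, with $R\subseteq A$, $R'\subseteq A'$ and $Z\subseteq u+v$. If $Z\ne u+v$ then $R=S_i$, and if $Z=u+v$ then $R'=S'_i$. In either case the vertex determines $i$.

All the $P_i$ lie in the exposed subcube, so the sets $V(P_i)+Q(B)$ are pairwise disjoint as well. The events given by Lemma 4.1 for $P_1,\dots,P_{d^2}$ thus depend on disjoint sets of unexposed edges. They all fail with probability at most $(27/28)^{d^2}$. If one of them holds, then the distance between $u$ and $v$ is at most

$$h+(2\ell+2h+5)+h\le441k.$$

A union bound over the at most $2^dd^5$ pairs $u,v$ finishes the proof. ∎

**Lemma 4.3.** ***Whp** every vertex is within Hamming distance $2$ of a good vertex.*

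*Proof.* Whether $y$ is good depends only on the edges of $y+Q([d]\setminus A_0)$. For a fixed $x$, these subcubes are pairwise disjoint as $y$ ranges over the vertices $x+\{i,j\}$ with distinct $i,j\in A_0$. By (9), none of these vertices is good with probability at most $2^{-\binom b2}=o(2^{-d})$. ∎

*Proof of Theorem 1(b).* Suppose first that (4) holds, and assume the conclusions of Lemmas 4.2 and 4.3. Let $f(x)$ be a good vertex closest to $x$ in Hamming distance. If $x,y$ are adjacent, then $|f(x)+f(y)|\le5$, so $f(x)$ and $f(y)$ are at distance at most $441k$ in $Q^d_p$. By the triangle inequality, $D_+(f)\le441k$.

If $p>d^{-1/4}$, apply this to a copy of $Q^d_{d^{-1/4}}$ inside $Q^d_p$. Since $k(d,d^{-1/4})=2$, we obtain $D_+(f)\le882$. ∎

It remains to deduce the order of the distortion.

*Completion of the proof of Theorem 1.* For the upper bound, suppose first that $p<10^4/d$. Then $k>10^{-8}d$ by (1), and a constant map suffices. Otherwise take the map from part (b). It satisfies $d_G(f(x),f(y))\ge|x+y|-4$, where $G=Q^d_p$, and so $D_-(f)\ge1/5$. Hence $D(G)\le\min\{d,4500k\}$.

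For the lower bound, note that every map with $D_+(f)<\infty$ has $D_-(f)\le1$. This is clear if $f$ is not injective. If it is injective, then it is a bijection and $G$ is connected, so some pair of vertices is mapped to an edge.

Thus if $D_+(f)>\delta\min\{d,k\}$, the same bound holds for $D_+(f)/D_-(f)$. Otherwise, by part (a), $f$ is constant on a set too large to fit in a Hamming ball of radius $d/30$. Then $D_-(f)\le30/d$, and the ratio is at least $d/30$. ∎

## 5 Proof of Theorem 2

Let $r=\lfloor1/(1000dp^2)\rfloor$. In the range of Theorem 2 we have $r\to\infty$, $r\le d$ and $8rp\le1/(e\,dp)$.

The *span* of a path is the Hamming distance between its ends. We define *narrow* paths recursively. A path with no edges is narrow. Any other path is narrow if it has an edge whose deletion leaves two narrow paths, each of span less than $r$. In particular, a narrow path has span less than $2r$.

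Let $U(z)$ be the sum of $p^{|P|}$ over all narrow paths $P$ in $Q^d$ from $\varnothing$ to $z$ of length at least $r$. Let

$$\varphi(z)=|z|!\,(4p)^{|z|}.$$

This is the sum of $(4p)^{|P|}$ over the shortest paths from $\varnothing$ to $z$.

**Lemma 5.1.** *For every $z$, we have $U(z)\le2^{-r}\varphi(z)$.*

*Proof.* For $m=|z|+2j\le3r$ we have $m!\le|z|!\,(3r)^{2j}$. So (2) gives

$$\sum_{m\le3r}(4p)^mW_m(z)\le\varphi(z)\sum_{j\ge0}\frac{(72r^2dp^2)^j}{j!}\le e^{r/10}\varphi(z). \tag{10}$$

Let $U_n(z)$ be the part of $U(z)$ coming from paths of length at most $n$. We prove by induction on $n$ that $U_n(z)\le2^{-r}\varphi(z)$ for all $z$. For $n<r$ the sum is empty.

Let $P$ be narrow, with $r\le|P|\le n$. Split it at an edge given by the definition, set aside that edge and the shorter part, and repeat with the longer part. Stop as soon as at least $r$ edges have been set aside.

Let $J$ and $J'$ be the longer and the shorter part in the last split. Both are narrow and have span less than $r$. At most $r$ edges of $P$ lie outside $J\cup J'$, and at least $r$ lie outside $J$.

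Call those of $J,J'$ that have length at least $r$ *holes*. Let $i$ be the number of holes, and let $s$ be the number of edges of $P$ outside the holes. Then one of the following holds:

- $i=0$ and $r\le s\le3r$;
- $i=1$ and $r\le s\le2r$;
- $i=2$ and $s\le r$.

Replacing each hole by a shortest path between its ends therefore produces a walk of length at most $3r$, with $i$ marked segments.

Fix the edges outside the holes and the ends of the holes. Each hole has length less than $n$. By induction, the sum of $p^{|J|}$ over the possible choices $J$ for a hole is at most $2^{-r}$ times the sum of $(4p)^{|M|}$ over the shortest paths $M$ that can replace it.

It follows that $U_n(z)$ is at most the sum of $(4p)^{|\gamma|}4^{-s}2^{-ir}$ over the marked walks $\gamma$ from $\varnothing$ to $z$ of the three types above. For each type, $4^{-s}2^{-ir}\le4^{-r}$. A walk can be marked in at most $3(3r+1)^4$ ways. By (10),

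$$U_n(z)\le3(3r+1)^4\,4^{-r}e^{r/10}\varphi(z)\le2^{-r}\varphi(z),$$

since $r$ is large. ∎

As narrow paths have span less than $2r$, we deduce that for all $z$,

$$U(z)\le2^{-r}(8rp)^{|z|}\le2^{-r}(e\,dp)^{-|z|}. \tag{11}$$

*Proof of Theorem 2(a).* Suppose that the algorithm makes at most $q=(e\,dp)^{r/4}$ probes. We condition on its internal randomness and assume that it never probes an edge twice. A vertex is *known at time $t$* if it is $u$, $v$, or an end of one of the first $t$ probed edges.

Suppose that the algorithm finds a $u$–$v$ path $P$. Delete the earliest probed edge of $P$, and proceed recursively in the two resulting parts. Call $P$ and all the subpaths obtained in this way *segments*.

For every segment, there is a time at which both its ends are known and none of its edges has been probed. For $P$ this is time $0$. For the two parts of a segment, it is the time just after the splitting edge was probed.

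Suppose first that every segment has span less than $r$. Then $P$ is narrow. By (3) and (11), the probability that there is an open narrow $u$–$v$ path is at most

$$\sum_{m=1}^{r-1}mp\,(mdp^2)^{(m-1)/2}+U(u+v)\le2p+2^{-r}=o(1).$$

Otherwise, take an inclusion-minimal segment of span at least $r$. It is narrow, and its length is at least $r$. So at some time $t\le q$, two known vertices at Hamming distance at least $r$ are joined by an open narrow path all of whose edges are still unprobed.

Given the first $t$ probes and their answers, the unprobed edges are open independently with probability $p$. By (11), a given pair of known vertices has this property with conditional probability at most $(e\,dp)^{-r}$. At most $2q+2$ vertices are known at any time. Hence this case has probability at most

$$(q+1)(2q+2)^2(e\,dp)^{-r}=o(1).$$

Since $r/4\ge1/(5000dp^2)$, the statement holds with $c=1/5000$. ∎

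*Proof of Theorem 2(b).* Here (4) holds, and (1) gives $\log^2d\le k=O(1/(dp^2))$. Since $dp\to\infty$, by (9) both $u$ and $v$ are **whp** good. In that case the map $f$ constructed in Section 4 fixes them.

Let $u=x_0,\dots,x_t=v$ be a shortest path in $Q^d$. At most $d^4$ vertices are within Hamming distance $2$ of this path. From each of them, run a breadth-first search in $Q^d_p$ to depth $441k$. By Lemmas 4.2 and 4.3, **whp** these searches find an open path from $f(x_i)$ to $f(x_{i+1})$ for every $i$, and hence an open $u$–$v$ path.

The expected number of probes is at most

$$d^5\sum_{j\le441k}(dp)^j=(dp)^{O(k)}.$$

By Markov's inequality, for a suitable constant $C$, **whp** the searches finish within $(dp)^{C/(dp^2)}$ probes. ∎

**Remark 5.2.** In the terminology of network embeddings, $D_+(f)$ is the *dilation* of $f$, and the size of its largest fibre is its *load*. For $p\ge10^4/d$, the map in Theorem 1(b) has dilation $O(k)$ and load at most $d^2$. By Theorem 1(a), allowing any load below $2^{d/2}$ cannot improve this dilation by more than a constant factor.
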